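\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Uniform non--amenability by counting cycles]
{Uniform non--amenability of free Burnside groups by counting cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Osin's theorem that free Burnside groups of
sufficiently large odd exponent are uniformly non--amenable. Earlier
proofs construct a free Burnside subgroup generated by short words and
then appeal to its non--amenability. We need neither step. Starting from
four basic facts in Ol'shanskii's treatment of the Novikov--Adian theorem,
we show that an almost invariant finite set would carry more linearly
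independent cycles than edges.
\end{abstract}

\maketitle

\section{Introduction}

Let a finitely generated group $G$ act on $\ell^2(G)$ by left
translations. Put
$$
\alpha(G,X)=\inf_{\|\xi\|=1}\ \max_{s\in X}\|s\xi-\xi\|,
\qquad
\alpha(G)=\inf_X\alpha(G,X),
$$
where $X$ ranges over the finite generating sets of $G$. By Hulanicki's
criterion \cite{H}, the number $\alpha(G,X)$ vanishes exactly when $G$ is
amenable.

\begin{defn}
The group $G$ is {\it uniformly non--amenable} if $\alpha(G)>0$.
\end{defn}

Write $B(m,n)$ for the free Burnside group of rank $m$ and exponent $n$.
The purpose of this note is to give a simpler proof of the following
result.

\begin{thm}[Osin, \cite{Os}]\label{main}
There is an integer $N$ such that $B(m,n)$ is uniformly non--amenable for
all $m\ge 2$ and all odd $n>N$.
\end{thm}

Our argument yields $\alpha(B(m,n))\ge 1/(32n^9)$. Uniform
non--amenability implies uniform exponential growth \cite{Sh}, so we also
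recover the two applications made in \cite{Os}.

\begin{cor}
For $m\ge2$ and odd $n>N$, the group $B(m,n)$ has uniform exponential
growth, and it is a uniformly non--amenable group with no non--abelian
free subgroup.
\end{cor}

The earlier proofs known to us have two steps. The first is to find,
uniformly in $X$, two short words in $X$ that generate a copy of $B(2,n)$.
Osin obtains them from Lemmas 25.21, 27.3 and 39.4 of Ol'shanskii's book
\cite{Ol}. These rest on the theory of presentations with relations of the
second type, which is developed in Chapters 7 and 8 of the book and serves
to construct Tarski monsters. Ivanov \cite{I} uses the same theory to
embed free Burnside groups in non--cyclic subgroups of $B(m,n)$. Atabekyan
\cite{At} carried out the first step for all odd $n\ge1003$, and the same
scheme appears in \cite{ABL}. The second step is Adian's theorem \cite{A}
that $B(2,n)$ is non--amenable. Cascioli, Shepherd and Tent \cite{CST}
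recently found a short proof of this theorem for odd $n\ge557$. Their
isoperimetric inequality concerns the standard generators, so it does not
replace the first step. Coulon and Steenbock \cite{CS} avoid free Burnside
subgroups by examining a given finite set at a suitable scale, but their
conclusion is about growth.

We omit both steps. From the theory of Burnside groups we quote only four
statements of Chapters 5 and 6 of \cite{Ol}, the chapters in which
$B(m,n)$ is shown to be infinite. They are collected in Lemmas \ref{cent}
and \ref{diag}. The defining relations $A^n=1$ give linearly independent
cycles in the Cayley graph. If a word $W$ is conjugate to a non--trivial
power of $A$ and is much shorter than $A^n$, then the cycle read by $W^n$
is a non--zero multiple of a cycle read by $A^n$, up to cycles of shorter
relations. For every $X$ we find $4n$ such words, with different $A$, in
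two elements $a,b$ of bounded $X$--length. A finite set $F$ that is almost
invariant under $a$ and $b$ would then carry almost $4|F|$ independent
cycles on $2|F|$ edges.

The independence of the relator cycles is a known consequence of
asphericity, due to Ashmanov and Ol'shanskii \cite{AO}. The final count is
an elementary relative of the Euler characteristic obstruction to
amenability of Cheeger and Gromov \cite{CG}; see also \cite{KN}. The idea
of passing to a pair formed by a period and a short element comes from
\cite[Lemma 27.3]{Ol} and \cite{Os}, although a much weaker notion of
``short'' suffices here. Unlike the arguments of \cite{At,Os}, ours does
not treat arbitrary non--cyclic subgroups, and we make no attempt to keep
$N$ small.

\section{Periods and circles in free Burnside groups}

The goal of this section is Theorem \ref{words}. Throughout the paper
$$
G=B(m,n),\qquad m\ge2,\qquad \gamma=10^{-15},
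$$
and $n\ge10^{46}$ is odd and large enough for Lemmas \ref{cent} and
\ref{diag} to hold. This condition does not depend on $m$. We write $|W|$
for the length of a word or a path, and $[g,h]=ghg^{-1}h^{-1}$.

We use the presentation of $G$ from \cite[\S18.1]{Ol}. Let $G(0)$ be the
free group on an alphabet $\A$ of $m$ letters. Given $G(i-1)$, choose a
maximal set of words of length $i$ such that, in $G(i-1)$, none is
conjugate to a power of a shorter word, to another word of the set, or to
the inverse of another. These words are the {\it periods of rank $i$}. The
group $G(i)$ is obtained from $G(i-1)$ by imposing $A^n=1$ for each of
them, and the relations of all ranks together define $G$.

\begin{lem}[\cite{Ol}, Theorems 19.4 and 19.5]\label{cent}
Every element of $G$ is conjugate to a power of a period. Non--trivial
elements have cyclic centralizers of order $n$.
\end{lem}

\begin{lem}[\cite{Ol}, Corollary 17.1 and Lemma 17.1]\label{diag}
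Let $\Delta$ be a reduced diagram over this presentation.
\begin{enumerate}
\item[(a)] If $\Delta$ is a disc diagram with a cell of rank $i\ge1$, then
its perimeter exceeds $\frac34ni$.
\item[(b)] If $\Delta$ is annular and the labels of its contours $p,q$ are
non--trivial in $G$, then $p$ and $q$ are joined by a path of length less
than $\gamma(|p|+|q|)$.
\end{enumerate}
\end{lem}

The book states (a) and (b) for A--maps, and reduced diagrams are A--maps
by \cite[Lemma 19.4]{Ol}; see also \cite[Section 4.2]{GGO}. The constants
there are $1-\beta$ and $\gamma$, where $\beta$ and $\gamma$ may be taken
as small as we wish once $n$ is large \cite[\S15.1]{Ol}. By van Kampen's
lemma for discs and annuli \cite[Theorems 13.1 and 13.2]{Ol}, we obtain
the following.

\begin{cor}\label{vk}
{\rm (a)} If $W=1$ in $G$ and $|W|\le\frac34ni$, then $W=1$ in $G(i-1)$.

{\rm (b)} If words $U,V$ are non--trivial and conjugate in $G$, then some
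cyclic shifts of $U$ and $V$ are conjugate in $G$ by a word of length less
than $\gamma(|U|+|V|)$.
\end{cor}

Let $\Gamma$ be the Cayley graph of $G$ with respect to $\A$, with its
left--invariant metric $d$. For a period $A$ and $g\in G$, the closed path
at $g$ labelled $A^n$ defines an integral $1$--cycle in $\Gamma$. This
cycle depends only on the pair $(A,g\langle A\rangle)$. We denote it by
$z(A,g\langle A\rangle)$ and call it a {\it relator cycle of rank $|A|$}.
If the label of a closed path is trivial in $G(i-1)$, then its cycle is a
combination of relator cycles of ranks less than $i$.

The next lemma is known \cite{AO}. We include its derivation from Lemma
\ref{diag}.

\begin{lem}\label{indep}
The relator cycles, indexed by the pairs $(A,g\langle A\rangle)$, are
linearly independent.
\end{lem}

\begin{proof}
When a based disc diagram $\Delta$ is mapped to $\Gamma$, each cell of
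positive rank determines a pair $(A,g\langle A\rangle)$ and a sign. Let
$\sigma(\Delta)$ be the formal sum of these signed pairs.

Let $\theta$ be a formal sum of signed pairs whose cycle is zero. Form a
product of conjugates of relators with one factor for each term of
$\theta$. It is a null--homologous element of $K=\pi_1(\Gamma)\le G(0)$,
so it lies in $[K,K]$. We can therefore make it freely trivial by
appending commutators of products of conjugates of relators, and the terms
coming from these commutators cancel. Van Kampen's construction, performed
with $0$--cells as in \cite[\S11]{Ol} so that no cell is discarded, gives
a disc diagram $\Delta$ of perimeter $0$ with $\sigma(\Delta)=\theta$.

Suppose that $\Delta$ is not reduced. By definition (see \cite[\S13]{Ol}
or \cite[Section 3.1]{OO}), it has two cells of some rank $i$, labelled
$A^n$ and $A^{-n}$, whose initial vertices are joined by a simple path
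with label $T$ trivial in $G(i-1)$. These cells cancel in
$\sigma(\Delta)$. Remove them and cut along the path. The resulting hole
has label $A^nTA^{-n}T^{-1}$. Fill it with two mirror copies of a diagram
for $T$ over $G(i-1)$, joined by a path labelled $A^n$. As $A^n=1$ in $G$,
the two copies cancel as well, so $\sigma(\Delta)$ is unchanged.

This operation trades two cells for cells of lower ranks, so after
finitely many steps $\Delta$ is reduced. By Lemma \ref{diag}(a) it then
has no cells of positive rank. Hence $\theta=0$.
\end{proof}

Let $h\ne1$. Applying Lemma \ref{cent} to a generator of the centralizer
$C(h)$, we get $C(h)=g\langle A\rangle g^{-1}$ for some $g\in G$ and some
period $A$. Fix one such pair $(g,A)$ for each subgroup of the form
$C(h)$. We call $A$ the {\it period of $h$}, and we call
$$
\hat h=gAg^{-1},\qquad D(h)=g\langle A\rangle,\qquad \rho(h)=n|A|
$$
the {\it root}, the {\it circle} and the {\it perimeter} of $h$. They are
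the same for all non--trivial elements of $C(h)$.

The circle $D(h)$ is an orbit of $C(h)$, and $\hat h$ moves each of its
$n$ points to the next one on the closed path at $g$ labelled $A^n$. In
particular, $\hat h$ moves them by at most $\rho(h)/n$. Two points of
$D(h)$ divide this closed path into two {\it arcs}, the shorter of length
at most $\rho(h)/2$. Every vertex of an arc is within $\rho(h)/n$ of a
point of $D(h)$ on that arc.

\begin{lem}\label{arc}
The distance between two points of a circle is at least half the length of
the shorter arc between them.
\end{lem}

\begin{proof}
Otherwise $A^k=Z$ in $G$, where $A$ is a period, $0<k<n/2$ and
$|Z|<k|A|/2$. Write $n=qk+r$ with $0\le r<k$. The words $A^kZ^{-1}$ and
$Z^qA^r$ are trivial in $G$ and shorter than $\frac34n|A|$, so they are
trivial in $G(|A|-1)$. Then so is $A^n$, contrary to Lemma \ref{indep}.
\end{proof}

The following lemma is our main geometric tool.

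\begin{lem}\label{pass}
Let $h\ne1$ and $x\in G$. Every path $p$ from $x$ to $hx$ has a vertex
within $\gamma(|p|+\rho(h))$ of $D(h)$. In particular,
\begin{equation}\label{near}
d(x,D(h))\le 2d(x,hx)+\gamma\rho(h).
\end{equation}
\end{lem}

\begin{proof}
Write $h=gVg^{-1}$, where $(g,A)$ is the pair fixed above and $V$ is the
word $A^l$ with $|l|<n/2$. The label $U$ of $p$ represents $x^{-1}hx$. By
Corollary \ref{vk}(b), there are prefixes $U_1$ of $U$ and $V_1$ of $V$,
and a word $T$ with $|T|<\gamma(|p|+\rho(h)/2)$, such that $U=YVY^{-1}$ in
$G$ for $Y=U_1TV_1^{-1}$. Then $xYg^{-1}$ commutes with $h$, so
$xY\in D(h)$. Hence $xU_1T=xYV_1$ lies on an arc of $D(h)$, and the vertex
$xU_1$ of $p$ is within $|T|+\rho(h)/n$ of $D(h)$. To get (\ref{near}),
take $p$ geodesic.
\end{proof}

We apply it first to show that multiplication by a root does not move a
circle far away.

\begin{lem}\label{three}
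Let $a$, $b$ and $c=ab$ be non--trivial, and let $R$ be the largest of
their perimeters. If $a$ is a root, then $d(D(b),D(c))\le9\gamma R$.
\end{lem}

\begin{proof}
Let $\delta_{ab},\delta_{ac},\delta_{bc}$ be the distances between the
three circles, let $\delta$ be the largest of them, and put
$e=2\gamma(\delta+R)$. Let $\tau\le R/2$ be the distance by which $a$
moves the points of $D(a)$. We claim that, whether or not $a$ is a root,
\begin{equation}\label{claim}
\delta_{bc}\le 2e+\tau .
\end{equation}

Since $b=a^{-1}c$, we may assume that $\delta_{ab}\le\delta_{ac}$. Choose
$x\in D(a)$ and $y\in D(b)$ with $d(x,y)=\delta_{ab}$. Go from $b^{-1}y$
to $y$ along the shorter arc of $D(b)$, and continue along a broken
geodesic with vertices $y,x,ax,ay$. This path ends at $c(b^{-1}y)$ and has
length at most $2\delta+R$. By Lemma \ref{pass}, it has a vertex $o$
within $e$ of $D(c)$.

If $o$ is on the arc, then $\delta_{bc}\le e+R/n\le2e$. Otherwise $o$ is
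in the first or the second half of the broken geodesic, so one of the sums
$d(o,x)+d(o,y)$ and $d(o,ax)+d(o,ay)$ is at most $\delta_{ab}+\tau$. We
have $x,ax\in D(a)$, $y\in D(b)$, $ay\in cD(b)$ and $cD(c)=D(c)$. In both
cases, therefore, $\delta_{ac}+\delta_{bc}\le\delta_{ab}+\tau+2e$, which
gives (\ref{claim}).

Permuting the factors of $abc^{-1}=1$ cyclically, we get
$\delta\le2e+R/2$ from (\ref{claim}). Hence $\delta\le R$ and
$e\le4\gamma R$. If $a$ is a root, then $\tau\le R/n\le\gamma R$, and the
lemma follows from (\ref{claim}).
\end{proof}

The second application uses the two ways of going round a circle.

\begin{lem}\label{two}
Let $a$ be a root, $x\in D(a)$, $R=\rho(a)$, $\eta=10^3\gamma R$ and
$j=\lfloor n/200\rfloor$. Suppose that $w=a^jv\ne1$, where
$d(x,vx)\le\eta$, and that $\rho(w)\le R$. Then there are a number
$e\ge\eta$ and points $y,y'\in D(a)$, both within $e$ of $D(w)$, such that
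$d(y,y')\ge10^4e$.
\end{lem}

\begin{proof}
Put $r=10^5\eta=10^{-7}R$. Note that $d(a^jx,wx)\le\eta$ and $wD(w)=D(w)$.
So if one of the points $x$, $a^jx$ is within $r$ of $D(w)$, then both are
within $e=2r$. By Lemma \ref{arc} we have $d(x,a^jx)\ge R/500=10^4e$, and
these two points will do.

Suppose that neither is within $r$ of $D(w)$. Apply Lemma \ref{pass} to
each of the two arcs of $D(a)$ from $x$ to $a^jx$, followed by a geodesic
from $a^jx$ to $wx$. Each path has a vertex within $3\gamma R$ of $D(w)$.
This vertex is not on the geodesic, because $\eta+3\gamma R<r$. We thus
find points $y,y'\in D(a)$, one on each arc, within $e=\eta$ of $D(w)$.
They are at distance at least $r-\eta$ from $x$ and from $a^jx$. Each arc
from $y$ to $y'$ passes through $x$ or $a^jx$, so its length is at least
$2(r-\eta)$. Lemma \ref{arc} gives $d(y,y')\ge r-\eta\ge10^4e$.
\end{proof}

Next we need a supply of words with different periods. Fix an epimorphism
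$\pi\colon G\to(\Z/n\Z)^2$, and call a pair $(a,b)$ {\it basic} if
$\pi(a),\pi(b)$ form a basis of $(\Z/n\Z)^2$. An entry of a basic pair has
order $n$ and so generates its centralizer. Its root is therefore a power
of it, with a positive exponent less than $n$ and prime to $n$. In
particular, a basic pair stays basic when an entry is replaced by its
root.

For $0\le j\le n/200$, define the {\it $j$--test words} in $(a,b)$ to be
$$
a^j\,b\;[a^{k_0},b]\;[a^{k_1},[a,b]]\;[a^{k_2},[a,[a,b]]],
\qquad 0\le k_0,k_1,k_2<\gamma n .
$$
After the prefix $a^j$, such a word has $15$ letters $b^{\pm1}$ and at
most $6\gamma n+16\le7\gamma n$ letters $a^{\pm1}$. So it has at most $n$
letters in all. Its image under $\pi$ is $\pi(a^jb)$.

\begin{lem}\label{count}
If $(a,b)$ is basic, then for each $j$ the $j$--test words have at least
$4n$ different periods.
\end{lem}

\begin{proof}
We separate them in a finite group. Let $q=n/\gcd(n,3)$ and let $M$ be the
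ring $(\Z/q\Z)[t]/((t-1)^4)$. As $n$ is odd, $q$ divides $\binom ni$ for
$1\le i\le4$. Thus for every power $s$ of $t$ we have
$$
1+s+\dots+s^{n-1}=\sum_{i=1}^4\binom ni(s-1)^{i-1}=0\quad\text{in }M.
$$
It follows that $t^n=1$ and that the group $Q=M\rtimes\Z/n\Z$, where
$1\in\Z/n\Z$ acts as multiplication by $t$, has exponent $n$. Setting
$t=1$ maps $Q$ onto $\Z/q\Z\times\Z/n\Z$.

Put $c=a^jb$. Since $(a,c)$ is basic, there is a homomorphism
$G\to\Z/q\Z\times\Z/n\Z$ with $c\mapsto(1,0)$ and $a\mapsto(0,1)$. Since
$G$ is a free Burnside group, it lifts to $\varphi\colon G\to Q$. Then
$\mu=\varphi(c)$ is a unit of $M$, and conjugation by $\varphi(a)$
multiplies $M$ by $t$. As $[a^k,b]=a^{-j}[a^k,c]a^j$, the image of a test
word is
$$
\mu+\mu t^{-j}\sum_{i=0}^2(t^{k_i}-1)(t-1)^i\in M .
$$
If two triples of exponents first differ at the index $i$, then the two
sums differ by $(k_i-k_i')(t-1)^{i+1}\ne0$ modulo $(t-1)^{i+2}$. So the
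test words have at least $(\gamma n)^3$ different images.

Two test words with the same period $B$ are conjugate to powers $B^l$ and
$B^{l'}$. Here $l\pi(B)=l'\pi(B)=\pi(c)$ has order $n$, so
$l\equiv l'\pmod n$ and the two words are conjugate. An element of $M$ has
at most $n$ conjugates in $Q$. Hence there are at least
$\gamma^3n^2\ge4n$ periods.
\end{proof}

\begin{defn}
Let $a,b,x\in G$ and let $w$ be a word in $a^{\pm1},b^{\pm1}$. Its {\it
weight} $\lambda_x(w)$ is the sum of $d(x,sx)$ over all letters $s$ of
$w$; thus $d(x,wx)\le\lambda_x(w)$. We say that $w$ is {\it good at $x$}
if $w\ne1$ in $G$ and $\rho(w)\ge100\lambda_x(w)$.
\end{defn}

\begin{thm}\label{words}
For every finite generating set $X$ of $G$ there are two elements of
$X$--length at most $2n^6$, and $4n$ words in these elements, such that
the words have at most $n$ letters each, have pairwise different periods,
and are all good at the same point.
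\end{thm}

\begin{proof}
Since $\pi(X)$ generates a group of order $n^2$, there is a basic pair
with entries of $X$--length at most $n^2$. Their roots $a_0,b_0$ have
$X$--length at most $n^3$. We may assume that $\rho(a_0)\le\rho(b_0)$. The
element $b_0$ and the root of $a_0b_0$ form a basic pair of roots of
$X$--length at most $2n^4$. Name them $a,b$ in such a way that
$R=\rho(a)\ge\rho(b)$. By Lemma \ref{three}, some $x\in D(a)$ is within
$9\gamma R$ of $D(b)$. Therefore
$$
d(x,ax)\le R/n,\qquad d(x,bx)\le18\gamma R+R/n\le19\gamma R .
$$
Let $j=\lfloor n/200\rfloor$. Every $j$--test word $w=a^jv$ in $(a,b)$
satisfies
$$
\lambda_x(v)\le(15\cdot19+7)\gamma R\le10^3\gamma R,
\qquad \lambda_x(w)\le R/100 .
$$
If all these words have perimeter greater than $R$, then they are all good
at $x$, and Lemma \ref{count} completes the proof.

Otherwise some $j$--test word $w$ has $\rho(w)\le R$. Take $e,y,y'$ from
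Lemma \ref{two}. The pair $(a,\hat w)$ is basic, and $\hat w$ has
$X$--length at most $2n^6$. Each of the points $y,y'$ is moved by at most
$R/n$ under $a$, and by at most $2e+R/n\le3e$ under $\hat w$. So every
$0$--test word $u$ in $(a,\hat w)$ has weight at most
$45e+7\gamma R\le50e$ at both points. By (\ref{near}), both points are
within $100e+\gamma\rho(u)$ of $D(u)$. This circle has diameter at most
$\rho(u)/2$, whence
$$
10^4e\le d(y,y')\le200e+\left(\tfrac12+2\gamma\right)\rho(u).
$$
Thus $\rho(u)\ge5000e\ge100\lambda_y(u)$. All the $0$--test words in
$(a,\hat w)$ are therefore good at $y$, and Lemma \ref{count} applies
again.
\end{proof}

\section{A sufficient condition for uniform non--amenability}

Fix $a,b,x\in G$ and geodesics $p_a$ from $x$ to $ax$ and $p_b$ from $x$
to $bx$. Given a word $w$ in $a^{\pm1},b^{\pm1}$, substitute the labels of
$p_a,p_b$ for $a,b$. The result is a word $W$ over $\A^{\pm1}$ of length
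$\lambda_x(w)$ that represents $x^{-1}wx$. For $f\in G$, let $\zeta(f,w)$
be the $1$--cycle of the closed path in $\Gamma$ that starts at $fx$ and
is labelled $W^n$.

\begin{lem}\label{lead}
Suppose that $w$ is good at $x$ and has period $B$. Then $\zeta(f,w)$ is a
non--zero multiple of $z(B,fD(w))$ plus a combination of relator cycles of
ranks less than $|B|$.
\end{lem}

\begin{proof}
Put $\rho=\rho(w)=n|B|$, so that $|W|\le0.01\rho$. By (\ref{near}), a path
from $x$ with some label $Z$ of length at most $0.03\rho$ ends in $D(w)$.
Then $W=ZB^lZ^{-1}$ in $G$, where $0<|l|<n/2$. By Lemma \ref{arc},
$$
|l|\,|B|\le2(|W|+2|Z|)\le0.14\rho .
$$
So the relation $W=ZB^lZ^{-1}$ has length at most $0.21\rho$, and by
Corollary \ref{vk}(a) it holds in $G(|B|-1)$. Hence $W^n=Z(B^n)^lZ^{-1}$
in $G(|B|-1)$. Reading both sides from the vertex $fx$ proves the lemma.
\end{proof}

We call $z(B,fD(w))$ the {\it leading term} of $\zeta(f,w)$. Cycles with
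pairwise different leading terms are linearly independent. Indeed, in a
non--trivial combination of them, a leading term of the highest rank
cannot cancel, by Lemma \ref{indep}.

\begin{lem}\label{gap}
Suppose that words $w_1,\dots,w_{4n}$ in $a^{\pm1},b^{\pm1}$ are good at
$x$, have at most $n$ letters each, and have pairwise different periods.
Then every unit vector $\xi\in\ell^2(G)$ satisfies
$$
\varepsilon:=\max\{\|a\xi-\xi\|,\ \|b\xi-\xi\|\}\ge\frac1{16n^3}.
$$
\end{lem}

\begin{proof}
We pass from $\xi$ to a finite set in the usual way. The function
$\nu(g)=|\xi(g^{-1})|^2$ has sum $1$. By the Cauchy--Schwarz inequality,
$\sum_g|\nu(gs)-\nu(g)|\le2\varepsilon$ for $s=a,b$. So the finite sets
$F_t=\{g:\nu(g)>t\}$, $t>0$, satisfy
$$
\int_0^\infty\bigl(|F_ta\,\triangle\,F_t|+|F_tb\,\triangle\,F_t|\bigr)\,dt
\le4\varepsilon=4\varepsilon\int_0^\infty|F_t|\,dt .
$$
Consequently, for some non--empty $F=F_t$ we have
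\begin{equation}\label{folner}
|Fs\setminus F|\le2\varepsilon|F|\qquad
\text{for all } s\in\{a^{\pm1},b^{\pm1}\}.
\end{equation}

Let $E$ be the set of all $f\in F$ such that $fu\in F$ for every prefix
$u$ of every word $w_i^n$. If $f\in F\setminus E$, then some prefix $us$,
with last letter $s$, has $fu\in F$ and $fus\notin F$. There are at most
$4n^3$ non--empty prefixes, so (\ref{folner}) gives
\begin{equation}\label{inner}
|F\setminus E|\le8n^3\varepsilon|F| .
\end{equation}

Consider the cycles $\zeta(f,w_i)$ with $f\in E$ and $1\le i\le4n$. By the
definition of $E$, they all lie in the span of the $2|F|$ chains $gp_a$,
$gp_b$ with $g\in F$. On the other hand, the stabilizer of $D(w_i)$ has
order $n$, so for each $i$ there are at least $|E|/n$ different cosets
$fD(w_i)$ with $f\in E$. Since the periods are different, our cycles have
at least $4|E|$ different leading terms. Thus at least $4|E|$ of them are
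linearly independent, and $4|E|\le2|F|$. Together with (\ref{inner}), this
yields $8n^3\varepsilon\ge1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be a finite generating set of $G$ and let $\xi\in\ell^2(G)$ be a
unit vector. By Theorem \ref{words} and Lemma \ref{gap}, some element $g$
of $X$--length at most $2n^6$ satisfies $\|g\xi-\xi\|\ge1/(16n^3)$. The
triangle inequality gives
$\|g\xi-\xi\|\le2n^6\max_{s\in X}\|s\xi-\xi\|$. Hence
$\alpha(G,X)\ge1/(32n^9)$ for every $X$.
\end{proof}

\end{document}
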